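\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\rho}{\varrho}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\one}{\mathbf 1}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{A SHORT PROOF OF THE REFLECTION CRITERION FOR OCONE LOCAL MARTINGALES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brossard and Leuridan showed that a continuous process started at $0$ is an
Ocone local martingale as soon as it obeys the reflection principle at level
$0$ and along a sequence of positive levels tending to $0$.

We give a short proof of their theorem, based on one observation. If the
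reflection principle holds at levels $0<a<b$ and at level $0$, then, for the
increments that follow the exit from $]-a,a[$, it holds at levels $0$, $2a$,
$b-a$ and $b+a$. Iterating this observation replaces the combinatorics of sign
sequences used in the earlier proofs, and no arithmetic condition on the levels
arises.
\end{abstract}

\noindent\textbf{MSC 2020:} 60G44, 60J65.\\
Keywords: Ocone martingales, reflection principle, first-passage times.

\section{Introduction}

A continuous local martingale $M$ with $M_0=0$ is an \emph{Ocone local
martingale} if, possibly after enlarging the probability space, one can write
$M_t=\beta_{\qv M_t}$ with a Brownian motion $\beta$ independent of the
quadratic variation $\qv M$. By the work of Ocone~\cite{Ocone} and of Dubins,
\'Emery and Yor~\cite{DEY}, this is equivalent to asking that
$\int_0^\cdot H\,\mathrm dM$ be distributed as $M$ whenever $H$ is
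$\{-1,1\}$-valued and predictable in the filtration of $M$. Further invariance
properties can be found in~\cite{VY}. One says that $M$ is \emph{divergent} if
$\qv M_\infty=+\infty$.

The simplest of these integral transformations are the reflections. Let $\W$ be
the space of continuous paths $w:\R_+\to\R$ with $w(0)=0$. The reflection at a
random time $S:\W\to[0,+\infty]$ is the map $\rho_S:\W\to\W$ given by
$$\rho_S(w)(t)=2w(t\wedge S(w))-w(t).$$
It changes the sign of the increments after time $S(w)$, and does nothing if
$S(w)=+\infty$. Write $T_c(w)=\inf\{t\ge0:w(t)=c\}$, with
$\inf\emptyset=+\infty$. A process obeys the \emph{reflection principle at
level $c$} if $\rho_{T_c}$ preserves its law. At level $0$, the map in question
is $\rho_0:w\mapsto-w$.

Chaumont and Vostrikova~\cite{CV} discovered that the reflection principle at
levels $a_n$ and $2a_n$, with $a_n>0$ and $a_n\to0$, characterises Ocone local
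martingales among continuous processes (level $0$ must be included, as pointed
out in~\cite{BL}). They left open whether the levels $2a_n$ are needed.
Brossard and Leuridan proved that they are not.

\begin{theorem}[Theorem 2 of~\cite{BL}]\label{main}
Let $(a_n)_{n\ge1}$ be positive numbers tending to $0$, and let $M$ be a
continuous real-valued process with $M_0=0$. Suppose that $\rho_0$ and all the
$\rho_{T_{a_n}}$ preserve the law of $M$. Then $M$ is an Ocone local martingale.
If in addition $M$ hits $a_1$ almost surely, then $M$ is almost surely
divergent.
\end{theorem}

The proof in~\cite{BL}, the only one we know of, constructs stopping times
$\tau_k$ between which the path moves little, and shows that every
$\rho_{\tau_k}$ preserves the law of $M$. This last point takes most of the
work. The authors develop a calculus of mixtures and compositions of reflections,
code paths by sequences of signs, and show that a product of two reflections
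acts on these sequences as a binary counter. Their construction requires a
non-dyadic ratio, which an arithmetic lemma then supplies. The proof in~\cite{CV}
also rests on a combinatorial lemma about sequences of signs.

Our purpose is to replace all this by a one-step argument. Suppose that the
reflection principle holds at levels $0$, $\pm a$ and $\pm b$, where $0<a<b$,
and wait until the path leaves $]-a,a[$, say through $a$. None of the levels
$a$, $-a$, $b$, $-b$ has been visited earlier, so the four reflections act only
on the future. Seen from the present position, these levels lie at heights
$0$, $-2a$, $b-a$ and $-b-a$. The first of them makes the future symmetric, so
the signs of the other three do not matter, and an exit through $-a$ gives the
same result. We are thus back in the initial situation with new levels. The
level $b+a$ is kept in reserve for the case where $2a$ and $b-a$ coincide, and
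this is why no arithmetic is needed.

Section~\ref{stability} makes this argument precise. In section~\ref{two} we
iterate it and deduce that the process is nearly a local martingale.
Section~\ref{final} completes the proof of theorem~\ref{main}. The overall
strategy, through the inequality of proposition~\ref{bound}, is that
of~\cite{BL}, and the idea of conditioning on the quadratic variation in the
last section is taken from~\cite{CV,BL}. The new ingredient is
lemma~\ref{step}. We use no result of these two papers: besides basic facts on
continuous local martingales, we need only Galmarino's test and the
Dambis--Dubins--Schwarz theorem, both stated below.

Throughout, $X$ is the coordinate process on $\W$, $\WW$ is the $\sigma$-field
it generates, and $\FF^0$ is its uncompleted natural filtration. Stopping times
are those of $\FF^0$ and may be infinite. The letter $Q$ denotes a probability
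on $(\W,\WW)$, and $Q_{|E}$ is the measure $Q[\,\cdot\cap E]$.

\section{Stability of the reflection principle}\label{stability}

Galmarino's test (\cite{RY}, chapter~I, exercise~4.21) says that if $S$ is a
stopping time and two paths $w,w'$ agree on $[0,S(w)]$, then every
$\FF^0_S$-measurable variable, $S$ included, takes the same value at $w$ and
$w'$. Hence
\begin{equation}\label{galmarino}
Z\circ\rho_S=Z\quad\text{for every $\FF^0_S$-measurable variable $Z$.}
\end{equation}
In particular, if $\rho_S$ preserves $Q$, it preserves $Q_{|E}$ for every
$E\in\FF^0_S$.

For a stopping time $S$ and $c\in\R$, consider the stopping time
$$S[c]=\inf\{t\ge S: X_t-X_S=c\},$$
which is infinite when $S$ is. Thus $S[0]=S$, and $S[c]=T_c$ if $S=0$. For a
finite measure $\mu$ on $\W$, let
$$L(\mu,S)=\{c\in\R:\rho_{S[c]}\text{ preserves }\mu\}.$$
These are the levels at which the reflection principle holds after time $S$.

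\begin{lemma}\label{symmetry}
If $L(\mu,S)$ contains $0$ and $c$, then it contains $-c$.
\end{lemma}

\begin{proof}
It suffices to check that $\rho_{S[-c]}=\rho_S\circ\rho_{S[c]}\circ\rho_S$. On
$\{S=+\infty\}$ all these maps are the identity. Elsewhere, they change neither
$S$, by~\eqref{galmarino}, nor the path up to time $S$. On the shifted path
$y=X_{S+\cdot}-X_S$, the identity to be checked reads
$\rho_{T_{-c}}(y)=-\rho_{T_c}(-y)$, which holds since $T_c(-y)=T_{-c}(y)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{step}
Let $S$ be a stopping time, let $0<a<b$, and put $T=S[a]\wedge S[-a]$. If
$L(Q,S)$ contains $0$, $a$ and $b$, then $L(Q,T)$ contains $0$, $2a$, $b-a$
and $b+a$.
\end{lemma}

\begin{proof}
Split $\W$ into $\{T=+\infty\}$ and the two events
$$E_\pm=\{T<+\infty,\ X_T-X_S=\pm a\}\in\FF^0_T.$$
On $\{T=+\infty\}$, every $\rho_{T[c]}$ is the identity. So it is enough to find
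the four levels in $L(Q_{|E_+},T)$ and in $L(Q_{|E_-},T)$.

Let $c\in\{a,-a,b,-b\}$. By lemma~\ref{symmetry}, $\rho_{S[c]}$ preserves $Q$.
Since $|c|\ge a$ and paths are continuous, $S[c]\ge T$. Hence
$E_\pm\in\FF^0_{S[c]}$, and $\rho_{S[c]}$ preserves $Q_{|E_\pm}$. But
$S[c]=T[c\mp a]$ on $E_\pm$, so $\rho_{S[c]}$ and $\rho_{T[c\mp a]}$ agree
there. Therefore
\begin{align*}
L(Q_{|E_+},T)&\supset\{0,\,-2a,\,b-a,\,-b-a\},\\
L(Q_{|E_-},T)&\supset\{2a,\,0,\,b+a,\,-b+a\}.
\end{align*}
Both sets contain $0$, so lemma~\ref{symmetry} lets us drop the signs.
\end{proof}

\section{Reflections at $0$ and at two positive levels}\label{two}

Fix two numbers $0<a<b$. We prove the following estimate.

\begin{proposition}\label{bound}
Suppose that $\rho_0$, $\rho_{T_a}$ and $\rho_{T_b}$ preserve $Q$. If $S$ is a
finite stopping time with $\sup_t|X_{t\wedge S}|\in L^\infty(Q)$, then
$$|\E_Q[X_S]|\le a+b.$$
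\end{proposition}

Proposition~1 of~\cite{BL} obtains this bound from the reflections at $0$ and at
$T_{-a}\wedge T_b$, provided that $a/(a+b)$ is not dyadic. We use the
reflections at $T_a$ and $T_b$ separately, as the hypothesis of
theorem~\ref{main} allows, and in return any two distinct levels will do.

The proof consists in iterating lemma~\ref{step}, keeping at each step the two
smallest positive levels that it provides. Start from $(u_0,v_0)=(a,b)$, and let
$u_{k+1}<v_{k+1}$ be the two smallest elements of the set
$$\{2u_k,\ v_k-u_k,\ v_k+u_k\}.$$
If $v_k\ne3u_k$, they are $2u_k$ and $v_k-u_k$ in some order, and the sum of the
pair is unchanged. If $v_k=3u_k$, the new pair is $(2u_k,4u_k)$, and all later
pairs are equal to it. With $\delta=(a+b)/2$, we therefore have, for every $k$,
$$u_k+v_k=2\delta\qquad\text{or}\qquad(u_k,v_k)=(\delta,2\delta).$$
It follows that $0<u_k\le\delta$, and that $u_{k+1}=2u_k$ whenever
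$u_k<\delta/2$. In particular, $u_k$ does not tend to $0$.

Now define stopping times by
$$\tau_0=0,\qquad \tau_{k+1}=\tau_k[u_k]\wedge\tau_k[-u_k].$$
When $a/(a+b)$ is not dyadic, these are the times used in~\cite{BL}. The
distance $|X_t-X_{\tau_k}|$ is at most $\delta$ for finite
$t\in[\tau_k,\tau_{k+1}]$. Moreover $\tau_k(w)\to+\infty$ for every path $w$:
otherwise $w(\tau_k(w))$ would converge, and its increments $\pm u_k$ would tend
to $0$.

\begin{proof}[Proof of proposition~\ref{bound}]
By lemma~\ref{step} and induction, $L(Q,\tau_k)$ contains $0$, $u_k$ and $v_k$
for every $k$. In particular, $\rho_{\tau_k}$ preserves $Q$. Set
$$\xi_k=(X_{\tau_{k+1}}-X_{\tau_k})\,
\one_{\{\tau_k<S,\ \tau_{k+1}<+\infty\}},$$
so that $|\xi_k|\le\delta$. By~\eqref{galmarino}, $\rho_{\tau_k}$ leaves
$\tau_k$ and the event $\{\tau_k<S\}$ unchanged. It changes the sign of
$X_t-X_{\tau_k}$ for $t\ge\tau_k$, so it also leaves $\tau_{k+1}$ unchanged.
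Thus $\xi_k\circ\rho_{\tau_k}=-\xi_k$, and $\E_Q[\xi_k]=0$.

The increment $X_{\tau_{k+1}\wedge S}-X_{\tau_k\wedge S}$ is bounded by
$\delta$, and it equals $\xi_k$ unless $\tau_k<S<\tau_{k+1}$. On each path this
happens for at most one $k$. Summing over $k<n$ gives
$$\Big|X_{\tau_n\wedge S}-\sum_{k<n}\xi_k\Big|\le2\delta,
\qquad\text{hence}\qquad
|\E_Q[X_{\tau_n\wedge S}]|\le2\delta=a+b.$$
Let $n\to+\infty$ and apply bounded convergence.
\end{proof}

\section{Proof of theorem~\ref{main}}\label{final}

We use the Dambis--Dubins--Schwarz theorem in the following form (\cite{RY},
chapter~V, theorems~1.6 and~1.7). Let $N$ be a continuous local martingale with
$N_0=0$, let $W$ be a Brownian motion independent of $N$, and put
$\phi(s)=\inf\{t:\qv N_t>s\}$. Then $N_\infty=\lim_tN_t$ exists almost surely on
$\{\qv N_\infty<+\infty\}$, the process
\begin{equation}\label{dds}
\beta_s=N_{\phi(s)}+W_{(s-\qv N_\infty)^+},\qquad s\ge0,
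\end{equation}
is a Brownian motion, and almost surely $N_t=\beta_{\qv N_t}$ for all $t$.

\begin{proof}
Let $Q$ be the law of $M$. It suffices to prove the theorem for $X$ under $Q$.

\smallskip
\emph{Step 1: $X$ is a local martingale.}
The sequence $(a_n)$ contains pairs of distinct, arbitrarily small terms. So
proposition~\ref{bound} gives $\E_Q[X_S]=0$ for every finite stopping time $S$
such that $X_{\cdot\wedge S}$ is bounded. Let $R_m=T_m\wedge T_{-m}$ for
$m\ge1$. Given $s\le t$ and $A\in\FF^0_s$, take
$S=R_m\wedge(t\one_A+s\one_{A^c})$, then $S=R_m\wedge s$, and subtract:
$$\E_Q[(X_{R_m\wedge t}-X_{R_m\wedge s})\one_A]=0.$$
Since $R_m\to+\infty$, $X$ is a local martingale under $Q$.

\smallskip
\emph{Step 2: this remains true after conditioning on the quadratic variation.}
Fix a $\WW$-measurable version of $\qv X$ with continuous nondecreasing paths.
Let $\rho$ be one of the reflections in the hypothesis. For each $t$, the sums
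$$V_n=\sum_{i=1}^n\big(X_{it/n}-X_{(i-1)t/n}\big)^2$$
converge to $\qv X_t$ in probability. As $\rho$ preserves $Q$, the sums
$V_n\circ\rho$ converge to $\qv X_t\circ\rho$ in probability. But $V_n$ and
$V_n\circ\rho$ differ in at most one term, the one whose interval contains the
time of reflection, so $V_n-V_n\circ\rho\to0$ by uniform continuity. Hence
$\qv X\circ\rho=\qv X$ almost surely.

Let $B\in\sigma(\qv X)$ with $Q[B]>0$, and put $Q_B=Q[\,\cdot\mid B]$. Since
$\one_B\circ\rho=\one_B$ almost surely, $Q_B$ is invariant under the same
reflections as $Q$. By step~1, $X$ is a local martingale under $Q_B$. Its
quadratic variation is still $\qv X$, because $V_n\to\qv X_t$ in
$Q_B$-probability as well.

\smallskip
\emph{Step 3: $X$ is an Ocone local martingale.}
Let $\Pi$ be the Wiener measure. On $\W\times\W$, with coordinates $(X,W)$ and
probability $P=Q\otimes\Pi$, define $\beta$ by~\eqref{dds} with $N=X$. Then
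$\beta$ is a Brownian motion and $X_t=\beta_{\qv X_t}$. By step~2, the same
formula defines a Brownian motion under $Q_B\otimes\Pi=P[\,\cdot\mid B]$, for
every $B\in\sigma(\qv X)$ of positive probability. The law of $\beta$ given $B$
thus does not depend on $B$, which means that $\beta$ is independent of $\qv X$.

\smallskip
\emph{Step 4: divergence.}
For every $s>0$, this independence yields
$$Q[T_{a_1}=+\infty]\ \ge\
P\Big[\max_{r\le s}\beta_r<a_1\Big]\;Q[\qv X_\infty\le s],$$
and the first factor on the right is positive. If $T_{a_1}$ is almost surely
finite, the second factor must vanish for every $s$. Thus
$\qv X_\infty=+\infty$ almost surely.
\end{proof}

\end{document}
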